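\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cl}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bo}{\hat{0}}
\newcommand{\tp}{\hat{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Packing common spanning sets\\ through reduction to partition matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

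\begin{document}
\maketitle

\begin{abstract}
Suppose that each of $d$ matroids on a common ground set has $k$ pairwise disjoint bases. How large must $k$ be to guarantee $m$ pairwise disjoint sets that span all of the matroids? For partition matroids, the Lov\'asz Local Lemma shows that the answer is of order $m\log d$. For arbitrary matroids, the known bounds are either linear in $d$ or grow with the ranks. We show that the threshold is $(1+o(1))\ln d/\ln\frac{m}{m-1}$ as $d\to\infty$, uniformly in $m\geq 2$ and regardless of the ranks. We prove the same bound for families of subspaces of dimension at most $d$ over any field. It follows that the edge-connectivity needed to decompose a hypergraph of rank $d$ into $m$ connected spanning subhypergraphs is $\Theta(m\log d)$, which improves the bound $md$ of Frank, Kir\'aly and Kriesell.

The proofs start from the idea of B\'erczi, Schwarcz and Yamaguchi of reducing a matroid to a partition matroid. No reduction chosen in advance can solve the packing problem, so we build the reductions while a fractional coloring is being rounded. Each color has its own reduction, and a class is subdivided only when the current coloring forces it. The Local Lemma is replaced by a second-order optimality argument that is unaffected by these subdivisions.

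\medskip

\noindent\textbf{Keywords:} Common spanning sets, Hypergraph connectivity, Matroids, Partition matroids, Polymatroids
\end{abstract}

\section{Introduction}\label{sec:intro}

By the theorem of Tutte \cite{tutte} and Nash-Williams \cite{nw}, a $2m$-edge-connected graph contains $m$ edge-disjoint spanning trees. The analogous question for hypergraphs behaves differently. A hypergraph $H=(V,E)$ is \textbf{$k$-edge-connected} if for every $\emptyset\neq U\subsetneq V$ at least $k$ hyperedges meet both $U$ and $V-U$, and it is \textbf{connected} if this holds with $k=1$. Its \textbf{rank} is the largest size of a hyperedge. Bang-Jensen and Thomass\'e \cite{bjt} showed that no fixed edge-connectivity guarantees even two edge-disjoint connected spanning subhypergraphs. Frank, Kir\'aly and Kriesell \cite{fkk} proved that bounding the rank restores a positive answer.

\begin{thm}[Frank, Kir\'aly and Kriesell]\label{thm:fkk}
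An $md$-edge-connected hypergraph of rank at most $d$ can be decomposed into $m$ connected spanning subhypergraphs.
\end{thm}

The known obstructions come from set systems, and they only show that edge-connectivity of order $m\log d$ is necessary. This leaves an exponential gap in the dependence on $d$.

The same gap appears for matroids. Given matroids $M_1,\dots,M_d$ on a ground set $S$, a \textbf{common spanning set} is a subset of $S$ containing a basis of each $M_j$. If there are $m$ disjoint common spanning sets, then each matroid has $m$ disjoint bases. Conversely, $md$ disjoint bases in each matroid are enough, since the matroid partition theorem then gives every matroid a private part of $S$ containing $m$ of its bases. The problem is to find the true threshold. It is already non-trivial for matroids of rank one, where it asks for an $m$-coloring of $S$ in which each of $d$ given sets receives all colors.

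\paragraph{Previous work}
The case of set systems is well understood. Following Erd\H{o}s and Lov\'asz \cite{el}, the Local Lemma was applied by Feige, Halld\'orsson, Kortsarz and Srinivasan \cite{fhks} to domatic partitions, and by Bollob\'as, Pritchard, Rothvo\ss{} and Scott \cite{bprs} to arbitrary set systems.

\begin{thm}[Bollob\'as, Pritchard, Rothvo\ss{} and Scott]\label{thm:bprs}
If every member of a set system has at least $k$ elements and every element lies in at most $d$ members, then there are $\lfloor k/(\ln d+O(\ln\ln d))\rfloor$ disjoint sets each of which meets every member.
\end{thm}

Beyond set systems, the logarithmic bounds depend on the size of the whole instance. Cheriyan and Salavatipour \cite{cs} showed that edge-connectivity $O(m\log|V|)$ suffices for hypergraphs. C\u{a}linescu, Chekuri and Vondr\'ak \cite{ccv} extended this to polymatroids, that is, to non-decreasing submodular functions $f\colon 2^S\to\bZ$ with $f(\emptyset)=0$.

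\begin{thm}[C\u{a}linescu, Chekuri and Vondr\'ak]\label{thm:ccv}
Let $f$ be a polymatroid such that $\sum_{s\in S}(f(A+s)-f(A))\geq k\,(f(S)-f(A))$ for every $A\subseteq S$. Then there are $\lfloor(1-o(1))k/\ln f(S)\rfloor$ disjoint sets $X$ with $f(X)=f(S)$.
\end{thm}

For $d$ matroids, $f(S)$ is the sum of the ranks. It is natural to ask whether the global parameter $f(S)$ can be replaced by the local parameter $\max_s f(s)$, as in Theorem~\ref{thm:bprs}. The Local Lemma does not apply directly, because a single element may belong to arbitrarily many small cuts of a matroid. To our knowledge, no rank-independent bound with a sublinear dependence on $d$ was known for arbitrary matroids.

Over the complex numbers, spectral methods going back to Marcus, Spielman and Srivastava \cite{mss} are also available. Kathuria \cite{kathuria} recently obtained a version of their theorem for matrices of rank $d$ with a logarithmic loss in the discrepancy.\footnote{We quote \cite{kathuria} from memory. None of our proofs relies on it.} Results of this kind should give a polylogarithmic dependence on $d$ for complex representable instances, including hypergraphs. They do not apply to other matroids, and they do not give the leading constant.

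Our starting point is the work of B\'erczi, Schwarcz and Yamaguchi \cite{bsy}. They call a matroid $N$ a \textbf{reduction} of $M$ if the independent sets of $N$ are independent in $M$. By reducing graphic matroids, paving matroids and gammoids to partition matroids with small classes, they transferred Galvin's list coloring theorem to these matroids. For our problem one would like a reduction of the same rank with \emph{large} classes. A set meeting all classes would then span $M$, and Theorem~\ref{thm:bprs} would finish the proof. Such reductions do not exist. It follows from a theorem of B\'erczi and Schwarcz \cite{bs} that if a simple binary matroid is reduced to a partition matroid of the same rank, then one of the classes is a singleton.

\paragraph{Our results}
We show that the answer for arbitrary matroids is asymptotically the same as for set systems. For integers $m\geq2$ and $d\geq3$, let
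\[
\gamma_m=\ln\frac{m}{m-1}\qquad\text{and}\qquad K(m,d)=\left(1+C\sqrt{\frac{\ln\ln d}{\ln d}}\right)\frac{\ln d}{\gamma_m},
\]
where $C$ is a sufficiently large absolute constant. Since $m-1\leq1/\gamma_m\leq m$, we have $K(m,d)=O(m\log d)$. The main result allows any number of matroids, as long as each element is relevant to only $d$ of them.

\begin{restatable}{thm}{thmmatroid}\label{thm:matroid}
Let $M_1,\dots,M_t$ be matroids on $S$ such that every element is a non-loop in at most $d$ of them. If each $M_j$ has at least $K(m,d)$ disjoint bases, then $S$ can be partitioned into $m$ common spanning sets.
\end{restatable}

The next result is its counterpart for subspaces. The condition in it is necessary with $m$ in place of $K(m,d)$.

\begin{restatable}{thm}{thmsubspace}\label{thm:subspace}
Let $W$ be a finite-dimensional vector space over any field, and let $(W_s)_{s\in S}$ be a finite family of subspaces of dimension at most $d$. Assume that
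\[
\sum_{s\in S}\dim\big((W_s+F)/F\big)\geq K(m,d)\cdot\dim(W/F)
\]
for every subspace $F$. Then the family can be partitioned into $m$ subfamilies each of which spans $W$.
\end{restatable}

For a partition $\cP$ of the vertices of a hypergraph, let $\cP(e)$ be the number of classes met by the hyperedge $e$. The hypergraph is \textbf{weakly $k$-partition-connected} if $\sum_e(\cP(e)-1)\geq k(|\cP|-1)$ for every $\cP$. Again, this is necessary with $k=m$ for a decomposition into $m$ connected spanning subhypergraphs.

\begin{restatable}{thm}{thmhyper}\label{thm:hyper}
Let $H$ be a hypergraph of rank at most $d$. If $H$ is weakly $K(m,d)$-partition-connected, in particular if it is $2K(m,d)$-edge-connected, then it can be decomposed into $m$ connected spanning subhypergraphs.
\end{restatable}

The value $K(m,d)$ is asymptotically optimal in all three theorems, for every $m$. This follows from a standard random construction, which we include in order to cover the whole range of $m$.

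\begin{restatable}{thm}{thmtight}\label{thm:tight}
For every sufficiently large $d$ and every $m\geq2$ there is an integer $k\geq\big(1-O(\frac{\ln\ln d}{\ln d})\big)\frac{\ln d}{\gamma_m}$, with an absolute implied constant, for which the following exist:
\begin{enumerate}[(a)]
\item $d-1$ matroids of rank one, each with $k$ disjoint bases, that do not have $m$ disjoint common spanning sets;
\item a $k$-edge-connected and weakly $k$-partition-connected hypergraph of rank at most $d$ that cannot be decomposed into $m$ connected spanning subhypergraphs.
\end{enumerate}
\end{restatable}

Along the way, we prove that many matroids can be halved simultaneously with a small loss.

\begin{restatable}{thm}{thmhalving}\label{thm:halving}
Let $M_1,\dots,M_t$ be matroids on $S$, each with $k\geq5$ disjoint bases, such that every element is a non-loop in at most $d$ of them. Then $S$ can be partitioned into two sets, each containing at least $\lfloor k/2-3\sqrt{k\ln(kd)}\rfloor$ disjoint bases of every $M_j$.
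\end{restatable}

The proofs keep the idea of \cite{bsy}, but let the reduction depend on the coloring under construction. A maximal chain of flats defines a reduction to a partition matroid. We maintain a fractional coloring and, for each color, a chain that need not be maximal. As long as the weight of the color is spread evenly over a layer of the chain, we treat the layer as a bundle of partition classes of equal weight. When this is about to fail, the layer is subdivided at no cost. Thus the instance always looks like a set system of maximum degree $d$, although the set system keeps changing. We then need a replacement for the Local Lemma that tolerates such changes.

Several ingredients have earlier sources. The chains we use are closely related to principal partitions \cite{fujishige}, and splitting a matroid along a tight set during rounding is the iterative refinement of Linhares, Olver, Swamy and Zenklusen \cite{losz}. Giving up variables that lie near dangerous events goes back to Beck \cite{beck}. Bounding a Hessian by its trace on a large subspace is common in discrepancy theory \cite{blv,pv}. The plan of charging each fractional variable a concave reserve that depends on the nearby danger, and then excluding fractional local optima, was suggested by \cite{kathuria}.

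\paragraph{Organization}
Section~\ref{sec:prelim} introduces covering systems, a common framework for matroids and subspaces, and states the general result, Theorem~\ref{thm:general}. In Section~\ref{sec:cases} we derive the theorems above from it and prove the lower bound. The reductions and the rounding argument are in Section~\ref{sec:rounding}, and Section~\ref{sec:halving} completes the proof of Theorem~\ref{thm:general}. Section~\ref{sec:poly} discusses general polymatroids and other questions that remain open.

\section{Preliminaries}\label{sec:prelim}

We write $[m]=\{1,\dots,m\}$. Hypergraphs may have parallel hyperedges, and matroids may have loops. A \textbf{flat} of a matroid is a set to which no element can be added without increasing the rank. The flats form a lattice in which the meet is the intersection and the join is the closure of the union. We use the base packing theorem of Edmonds \cite{edmonds} in the following form.

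\begin{thm}[Edmonds]\label{thm:edmonds}
Let $M$ be a matroid on $S$ with rank function $r$, and let $k$ be a positive integer. A set $X\subseteq S$ contains $k$ disjoint bases of $M$ if and only if $|X-F|\geq k\,(r(S)-r(F))$ for every flat $F$.
\end{thm}

A function $g$ on a lattice is \textbf{submodular} if $g(F\wedge G)+g(F\vee G)\leq g(F)+g(G)$ for all $F$ and $G$. A \textbf{covering system} on a finite set $S$ consists of a lattice $\cL$ with least element $\bo$ and greatest element $\tp$, and of functions $r\colon\cL\to\bZ_{\geq0}$ and $c_s\colon\cL\to\bZ_{\geq0}$ for $s\in S$, such that
\begin{enumerate}[({A}1)]
\item $r$ is submodular and strictly increasing,
\item $c_s$ is submodular and $c_s(\tp)=0$ for every $s\in S$,
\item $0\leq c_s(F)-c_s(G)\leq r(G)-r(F)$ whenever $F\leq G$.
\end{enumerate}
All our statements are trivial if $\bo=\tp$, so we exclude this case. The \textbf{width} of the system is $\max_s c_s(\bo)$. The lattice may be infinite, but the vector $(r(F),(c_s(F))_{s\in S})$ takes only finitely many values. Keeping only the functions $c_s$ with $s\in X$ gives a covering system on $X\subseteq S$.

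For $y\in\bR^S_{\geq0}$, let $c_y=\sum_{s}y_sc_s$. We call $y$ \textbf{$\lambda$-strong} if
\[
c_y(F)\geq\lambda\,(r(\tp)-r(F))\qquad\text{for every $F\in\cL$},
\]
and we call a set $\lambda$-strong if its incidence vector is. A set $X\subseteq S$ is a \textbf{cover} if for every $F\neq\tp$ there is an $s\in X$ with $c_s(F)>0$. A set that is $\lambda$-strong for some $\lambda>0$ is a cover, and a superset of a cover is a cover.

\begin{restatable}{thm}{thmgeneral}\label{thm:general}
Consider a covering system on $S$ of width at most $d$, where $d\geq1$.
\begin{enumerate}[(a)]
\item If $S$ is $k$-strong for a real number $k\geq5$, then it can be partitioned into two sets that are $\big(k/2-3\sqrt{k\ln(kd)}\big)$-strong.
\item If $d\geq3$, $m\geq2$ and $S$ is $K(m,d)$-strong, then it can be partitioned into $m$ covers.
\end{enumerate}
\end{restatable}

We will also need a simple fact about quadratic forms.

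\begin{lem}\label{lem:trace}
Let $P$ be a positive definite and $H$ a positive semidefinite real matrix of the same order. If $w^\top Hw\geq w^\top Pw$ for every $w$ in a subspace $Z$, then $\tr(P^{-1}H)\geq\dim Z$.
\end{lem}
\begin{proof}
Take a basis $w_1,w_2,\dots$ that is orthonormal for the inner product given by $P$ and begins with a basis of $Z$. Then $\tr(P^{-1}H)=\sum_l w_l^\top Hw_l$. The first $\dim Z$ terms are at least $1$, and the others are non-negative.
\end{proof}

\section{Matroids, subspaces and hypergraphs}\label{sec:cases}

We first explain how Theorem~\ref{thm:general} implies the results of the introduction. The examples also illustrate the axioms.

\subsection{Matroids}

Let $M_1,\dots,M_t$ be matroids on $S$ with rank functions $r_1,\dots,r_t$, and let $\cL$ be the product of their lattices of flats. For $F=(F_1,\dots,F_t)\in\cL$, set
\[
r(F)=\sum_{j=1}^t r_j(F_j)\qquad\text{and}\qquad c_s(F)=|\{j:\ s\notin F_j\}|.
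\]
Axiom (A1) is standard. If $s$ lies in one of two flats, then it lies in their join, and if it lies in both, then it lies in their meet. This gives (A2). If $F_j\subseteq G_j$ and $s\in G_j-F_j$, then $r_j(G_j)>r_j(F_j)$, which gives (A3). The value $c_s(\bo)$ is the number of matroids in which $s$ is not a loop. Finally, a set $X$ is $\lambda$-strong exactly if
\begin{equation}\label{eq:strongmatroid}
|X-F_j|\geq\lambda\,(r_j(S)-r_j(F_j))\qquad\text{for every $j$ and every flat $F_j$ of $M_j$}.
\end{equation}

\thmmatroid*
\begin{proof}
By Theorem~\ref{thm:edmonds} and \eqref{eq:strongmatroid}, $S$ is $K(m,d)$-strong, so Theorem~\ref{thm:general}(b) partitions it into $m$ covers. Let $X$ be a cover, and let $F_j$ be its closure in $M_j$. Then $c_s(F)=0$ for all $s\in X$, hence $F=\tp$. That is, $X$ spans every $M_j$.
\end{proof}

\thmhalving*
\begin{proof}
The set $S$ is $k$-strong. Apply Theorem~\ref{thm:general}(a), and then use \eqref{eq:strongmatroid} and Theorem~\ref{thm:edmonds} for both parts.
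\end{proof}

\subsection{Subspaces}

\thmsubspace*
\begin{proof}
Let $\cL$ be the lattice of subspaces of $W$, and set $r(F)=\dim F$ and $c_s(F)=\dim(W_s+F)-\dim F$. The function $r$ is modular. Since $W_s+(F\cap G)\subseteq(W_s+F)\cap(W_s+G)$, the function $F\mapsto\dim(W_s+F)$ is submodular, and hence so is $c_s$. The first inequality of (A3) follows from $c_s(F)=\dim W_s-\dim(W_s\cap F)$, and the second holds because $\dim(W_s+F)$ is non-decreasing in $F$. We obtain a covering system of width at most $d$ in which $S$ is $K(m,d)$-strong, so Theorem~\ref{thm:general}(b) applies. If $X$ is a cover and $F=\sum_{s\in X}W_s$, then $c_s(F)=0$ for all $s\in X$, hence $F=W$.
\end{proof}

\subsection{Hypergraphs}

To pass from partitions of the vertex set to arbitrary subspaces, we reduce an affine matroid to a partition matroid.

\thmhyper*
\begin{proof}
Let $H=(V,E)$, and assume first that $H$ is $2k$-edge-connected. Let $\cP$ be a partition of $V$ with at least two classes. Each class is met by at least $2k$ hyperedges $e$ with $\cP(e)\geq2$, and these satisfy $\cP(e)-1\geq\cP(e)/2$. Hence $\sum_e(\cP(e)-1)\geq k|\cP|$, and $H$ is weakly $k$-partition-connected.

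Now let $H$ be weakly $k$-partition-connected with $k=K(m,d)$. Let $\chi_v$ be the unit vector of $v$ in $\bR^V$, let $W$ be the space of vectors with coordinate sum zero, and let $W_e$ be spanned by the vectors $\chi_u-\chi_v$ with $u,v\in e$. For $X\subseteq E$, the subspaces $W_e$ with $e\in X$ span $W$ if and only if $(V,X)$ is connected. So it is enough to verify the condition of Theorem~\ref{thm:subspace}.

Let $F$ be a subspace of $W$ of codimension $h$. Fix a vertex $v_0$, and let $p_v$ be the image of $\chi_v-\chi_{v_0}$ in $W/F$. The points $p_v$ affinely span $W/F$, and $\dim((W_e+F)/F)$ is the dimension of the affine hull of $\{p_v:\ v\in e\}$. Choose affinely independent points $p_{v_0},\dots,p_{v_h}$, let $A_j$ be the affine hull of $p_{v_0},\dots,p_{v_j}$, and let $A_{-1}=\emptyset$. The sets $\{v:\ p_v\in A_j-A_{j-1}\}$ for $j=0,\dots,h$ form a partition $\cP$ of $V$ into $h+1$ non-empty classes. Points taken from distinct classes are affinely independent, since each lies outside the affine hull of those with smaller index. Therefore
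\[
\sum_{e\in E}\dim((W_e+F)/F)\geq\sum_{e\in E}(\cP(e)-1)\geq kh.\qedhere
\]
\end{proof}

\subsection{Lower bounds}

The construction is that of Erd\H{o}s \cite{erdos} for hypergraphs that are not $2$-colorable; see also \cite{bprs,fhks}.

\thmtight*
\begin{proof}
Let $L=\ln d$. We construct sets $C_1,\dots,C_{d-1}$ of size $k$ that do not have $m$ disjoint transversals, where a \textbf{transversal} is a set meeting every $C_j$.

\medskip
\noindent\textbf{Case 1.} $m\leq L^2$.

Let $k=\lfloor(L-9\ln L)/\gamma_m\rfloor$ and $n=mk^2$. Then $k\geq(L-9\ln L-1)/\gamma_m$, $k\leq L^3$ and $n\leq L^8$. Choose the $C_j$ independently and uniformly among the $k$-element subsets of an $n$-element set $S$. Fix $X\subseteq S$ of size $n/m$, and let $n'=n-n/m\geq k^2$. The probability that $C_j$ avoids $X$ is at least
\[
\prod_{i=0}^{k-1}\frac{n'-i}{n}\geq\Big(1-\frac1m\Big)^k\Big(1-\frac{k^2}{2n'}\Big)\geq\frac12e^{-\gamma_mk}\geq\frac{L^9}{2d}.
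\]
So $X$ is a transversal with probability at most $e^{-L^9/4}<2^{-n}$. For some choice of the sets, every transversal therefore has more than $n/m$ elements.

\medskip
\noindent\textbf{Case 2.} $m>L^2$.

Take the construction of Case 1 for $m_0=\lceil L\rceil$, with $n_0$ elements and sets of size $k_0$. Replace each element by $w=\lfloor m/m_0\rfloor$ copies. Every transversal still has more than $n_0/m_0$ elements, so fewer than $wm_0\leq m$ transversals can be pairwise disjoint. The sets now have size
\[
k=wk_0\geq w(m_0-1)(L-9\ln L-1)\geq\big(1-O(\ln L/L)\big)\,mL,
\]
and $m\geq1/\gamma_m$.

\medskip
For (a), let $M_j$ be the matroid of rank one whose non-loops are the elements of $C_j$. For (b), take the vertex set $\{0,1,\dots,d-1\}$ and the hyperedges $\{0\}\cup\{j:\ s\in C_j\}$ for $s\in S$. The connected spanning subhypergraphs correspond to the transversals. Every non-empty vertex set avoiding $0$ is met by at least $k$ hyperedges, and all hyperedges contain $0$. This gives both connectivity properties.
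\end{proof}

\section{Reduction and rounding}\label{sec:rounding}

Throughout this section we fix a covering system on $S$ of width at most $d$.

\subsection{Balanced reductions}

A \textbf{layer} is an interval $Q=[A,B]$ of $\cL$ with $A<B$. We set $r(Q)=r(B)-r(A)$ and $c_s(Q)=c_s(A)-c_s(B)$. Both are integers, $r(Q)\geq1$, and $0\leq c_s(Q)\leq r(Q)$ by (A3). The \textbf{density} of $Q$ with respect to $y\in\bR^S_{\geq0}$ is
\[
\delta_y(Q)=\sum_{s\in S}y_s\,\frac{c_s(Q)}{r(Q)}.
\]
This is a linear function of $y$ with coefficients in $[0,1]$. The layer is \textbf{$y$-balanced} if
\begin{equation}\label{eq:balanced}
\delta_y([F,B])\geq\delta_y([A,B])\qquad\text{for every $F$ with $A<F<B$}.
\end{equation}
Note that \eqref{eq:balanced} consists of finitely many distinct linear inequalities in $y$. A \textbf{reduction} of the system is the set $\cC$ of layers $[F_{j-1},F_j]$ of a chain $\bo=F_0<F_1<\dots<F_h=\tp$. It has at most $r(\tp)$ layers, and $\sum_{Q\in\cC}c_s(Q)=c_s(\bo)\leq d$ for every $s\in S$.

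For a single loopless matroid $M$, the direct sum of the minors $(M|F_j)/F_{j-1}$ is a reduction of $M$ in the sense of \cite{bsy}, and it has the same rank as $M$. If the chain is maximal, then this is the partition matroid with classes $F_j-F_{j-1}$, and the density of a layer is the weight of its class. The first lemma shows that balanced layers of larger rank are just as useful as partition classes.

\begin{lem}\label{lem:sound}
Let $\lambda\geq0$. A vector $y\in\bR^S_{\geq0}$ is $\lambda$-strong if and only if there is a reduction whose layers are $y$-balanced and have density at least $\lambda$.
\end{lem}
\begin{proof}
Assume that $F_0<\dots<F_h$ gives such a reduction, and let $F\in\cL$. Define $G_j=F_{j-1}\vee(F\wedge F_j)$, which lies in $[F_{j-1},F_j]$. The meet of $F_{j-1}$ and $F\wedge F_j$ is $F\wedge F_{j-1}$, so every submodular function $g$ satisfies
\[
g(G_j)-g(F_{j-1})\leq g(F\wedge F_j)-g(F\wedge F_{j-1}).
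\]
Summing over $j$ and subtracting $g(\tp)-g(\bo)$ from both sides gives $\sum_j(g(G_j)-g(F_j))\leq g(F)-g(\tp)$. Applying this to $c_y$ and to $r$, and using the assumption on the layers in between, we get
\[
c_y(F)\geq\sum_{j=1}^h\big(c_y(G_j)-c_y(F_j)\big)\geq\lambda\sum_{j=1}^h\big(r(F_j)-r(G_j)\big)\geq\lambda\,(r(\tp)-r(F)).
\]

For the converse, we build the chain from the top. Suppose that $B\neq\bo$ and $\delta_y([F,B])\geq\lambda$ for all $F<B$; this holds for $B=\tp$. Choose $A<B$ minimizing $\mu=\delta_y([A,B])$. Then $[A,B]$ is $y$-balanced and $\mu\geq\lambda$. For $F<A$, subtracting the equality $c_y(A)-c_y(B)=\mu\,(r(B)-r(A))$ from the inequality $c_y(F)-c_y(B)\geq\mu\,(r(B)-r(F))$ shows that $\delta_y([F,A])\geq\mu$. Hence we can continue with $A$ in place of $B$ until $\bo$ is reached.
\end{proof}

\begin{lem}\label{lem:split}
If $Q=[A,B]$ is $y$-balanced and some $F$ satisfies \eqref{eq:balanced} with equality, then $[A,F]$ and $[F,B]$ are $y$-balanced and have density $\delta_y(Q)$.
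\end{lem}
\begin{proof}
Let $\mu=\delta_y(Q)$. The statement is immediate for $[F,B]$. For $A\leq G<F$ we have $c_y(G)-c_y(B)\geq\mu\,(r(B)-r(G))$, with equality if $G=A$. Subtracting $c_y(F)-c_y(B)=\mu\,(r(B)-r(F))$ gives $\delta_y([G,F])\geq\mu$, with equality if $G=A$.
\end{proof}

\subsection{The rounding theorem}

For parameters $\beta>0$ and $q\geq1$, let
\[
\kappa=1+\frac2q\qquad\text{and}\qquad\psi(x)=\frac{1-e^{-\kappa\beta x}}{1-e^{-\kappa\beta}}.
\]
The function $\psi$ is an increasing bijection of $[0,1]$ onto itself, and
\begin{equation}\label{eq:psi}
\psi''(x)=-\kappa\beta\,\psi'(x),\qquad\psi'(x)\geq\kappa\beta\,(1-\psi(x)).
\end{equation}
The following theorem is the core of the paper.

\begin{thm}\label{thm:rounding}
Let $m\geq2$ be an integer, and let $\beta>0$, $q\geq1$, $0<\varepsilon<1$ and $k,\lambda\geq0$ be real numbers. Define $x_0$ by $\psi(x_0)=(1-\varepsilon)/m$. If $S$ is $k$-strong and
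\begin{equation}\label{eq:condition}
md\,e^{-\beta(kx_0-\lambda)}<\varepsilon^q,
\end{equation}
then $S$ can be partitioned into $m$ sets that are $\lambda$-strong.
\end{thm}

\begin{proof}
Here is an outline. Every element distributes weight among the $m$ colors, and every color has a reduction whose layers are balanced and dense. An element that uses several colors must leave part of its budget unused, and this part grows as the layers containing the element become lighter. There is one such constraint for each of these elements, whereas each of them contributes at least two variables. A second-order argument then shows that a weight can be driven to zero or a layer can be subdivided. Both can happen only finitely many times.

A \textbf{state} consists of vectors $y^1,\dots,y^m\in[0,1]^S$ and reductions $\cC^1,\dots,\cC^m$. We regard $y=(y^1,\dots,y^m)$ as a point of $[0,1]^{S\times[m]}$. An element $s$ is \textbf{fractional} if $y^i_s>0$ for at least two colors $i$. The \textbf{slack} and the \textbf{risk} of $s$ are
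\[
\sigma_s(y)=1-\sum_{i=1}^m\psi(y^i_s)\qquad\text{and}\qquad R_s(y)=\sum_{i=1}^m\ \sum_{Q\in\cC^i}c_s(Q)\,e^{-\beta(\delta_{y^i}(Q)-\lambda)}.
\]
We call the state \textbf{admissible} if
\begin{enumerate}[(i)]
\item for each $i$, every layer of $\cC^i$ is $y^i$-balanced and has $y^i$-density at least $\lambda$,
\item every fractional element $s$ satisfies $\sigma_s(y)>0$ and $R_s(y)<\sigma_s(y)^q$.
\end{enumerate}

\begin{cl}\label{cl:start}
An admissible state exists.
\end{cl}
\begin{proof}
Set $y^i_s=x_0$ for all $s$ and $i$. Each $y^i$ is $kx_0$-strong, so by Lemma~\ref{lem:sound} we can choose $\cC^i$ with $y^i$-balanced layers of density at least $kx_0$. By \eqref{eq:condition} we have $kx_0>\lambda$, which gives (i). Moreover, $\sigma_s(y)=\varepsilon$ and $R_s(y)\leq md\,e^{-\beta(kx_0-\lambda)}<\varepsilon^q$.
\end{proof}

Choose an admissible state in which $y$ has as few positive coordinates as possible and, subject to this, the total number of layers is as large as possible. Let $U$ be the set of its fractional elements.

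If $U=\emptyset$, then we can partition $S$ into sets $X_1,\dots,X_m$ such that $X_i$ contains the support of $y^i$. By (i) and Lemma~\ref{lem:sound}, $y^i$ is $\lambda$-strong. Since $y^i\leq1$, so is $X_i$, and the theorem follows.

Suppose therefore that $U\neq\emptyset$. From now on the reductions $\cC^1,\dots,\cC^m$ are fixed. For $s\in U$, let $T_s=\{(s,i):\ y^i_s>0\}$ and $n_s=|T_s|\geq2$, and let $T=\bigcup_{s\in U}T_s$. We keep the coordinates outside $T$ at their values in $y$, and view slacks and risks as functions on $\bR^T$. Let $h_s=\sigma_s^q-R_s$, and let $D\subseteq[0,1]^T$ be the set of points that satisfy (i) together with $\sigma_s\geq0$ and $h_s\geq0$ for all $s\in U$. The set $D$ is compact and contains $y$. Let $z$ maximize $\prod_{s\in U}h_s$ over $D$. The product is positive at $y$, so $h_s(z)>0$, and hence $0<\sigma_s(z)\leq1$, for every $s\in U$.

\begin{cl}\label{cl:interior}
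The point $z$ lies in the interior of $D$.
\end{cl}
\begin{proof}
Every element that is fractional for $z$ belongs to $U$, so $z$ forms an admissible state with the same reductions. Its support is contained in that of $y$, so the two supports are equal by the choice of $y$. Thus $z_v>0$ for $v\in T$. Also $z_v<1$, because the slacks are positive.

Suppose that one of the inequalities \eqref{eq:balanced} is tight at $z^i$ for a layer $[A,B]\in\cC^i$ and some $A<F<B$. Replace this layer by $[A,F]$ and $[F,B]$. By Lemma~\ref{lem:split}, (i) remains true. No risk changes, since the three layers have the same density and $c_s([A,F])+c_s([F,B])=c_s([A,B])$. We obtain an admissible state with the same support and more layers, a contradiction. So all these inequalities are strict.

Finally, let $Q\in\cC^i$. If $c_s(Q)=0$ for every $s\in U$, then the density of $Q$ does not depend on the coordinates in $T$. Otherwise $c_s(Q)\geq1$ for some $s\in U$. Then $e^{-\beta(\delta_{z^i}(Q)-\lambda)}\leq R_s(z)<1$, so $\delta_{z^i}(Q)>\lambda$. We have shown that each of the finitely many inequalities defining $D$ is either strict at $z$ or independent of the variables.
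\end{proof}

Consequently, $z$ is an unconstrained local maximum of $\sum_{s\in U}\ln h_s$. All functions and derivatives below are evaluated at $z$. With $\nu_s=1/h_s(z)>0$, the optimality conditions are
\begin{equation}\label{eq:opt}
\sum_{s\in U}\nu_s\nabla h_s=0,\qquad\sum_{s\in U}\nu_s\nabla^2h_s\preceq\sum_{s\in U}\nu_s^2\,\nabla h_s\nabla h_s^\top,
\end{equation}
where $\preceq$ is the semidefinite order. Define the $T\times T$ matrices
\[
P=\sum_{s\in U}\nu_s\nabla^2(\sigma_s^q)\qquad\text{and}\qquad H=\sum_{s\in U}\nu_s\nabla^2R_s.
\]
Each risk is a non-negative combination of exponentials of affine functions, so $H$ is positive semidefinite. To describe $P$, let $a_v=\psi'(z_v)>0$ for $v\in T$, and let $a^s=(a_v)_{v\in T_s}$. The slack $\sigma_s$ depends only on the coordinates in $T_s$. Its gradient is $-a^s$, and its Hessian is $\kappa\beta\diag(a^s)$ by \eqref{eq:psi}. Hence $P$ is block diagonal, and its block on $T_s$ is
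\[
P_s=\kappa\beta\,\omega_s\Big(\diag(a^s)+\theta_s\,a^s(a^s)^\top\Big),\qquad\text{where}\quad\omega_s=\nu_s\,q\,\sigma_s^{q-1},\quad\theta_s=\frac{q-1}{\kappa\beta\,\sigma_s}.
\]
In particular, $P$ is positive definite. The next two claims contradict each other, and so complete the proof.

\begin{cl}\label{cl:lower}
$\tr(P^{-1}H)\geq\sum_{s\in U}(n_s-1)$.
\end{cl}
\begin{proof}
Let $Z$ be the subspace of $\bR^T$ orthogonal to all the gradients $\nabla h_s$ with $s\in U$. Its dimension is at least $|T|-|U|=\sum_{s\in U}(n_s-1)$. The second condition in \eqref{eq:opt} gives $w^\top(P-H)w\leq0$ for $w\in Z$, so Lemma~\ref{lem:trace} applies.
\end{proof}

\begin{cl}\label{cl:upper}
$\tr(P^{-1}H)<\sum_{s\in U}(n_s-1)$.
\end{cl}
\begin{proof}
Let $R=\sum_{s\in U}\nu_sR_s$, so that $H=\nabla^2R$. For $v\in T_s$, the first condition in \eqref{eq:opt} reads $-\partial_vR=\omega_sa_v$. The function $R$ is a non-negative combination of terms $e^{-\beta\delta}$, where $\delta$ is the density of a layer. If $\alpha\in[0,1]$ is the coefficient of the variable $v$ in $\delta$, then
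\[
\partial_v^2e^{-\beta\delta}=\beta^2\alpha^2e^{-\beta\delta}\leq\beta^2\alpha\,e^{-\beta\delta}=-\beta\,\partial_ve^{-\beta\delta}.
\]
Adding up these inequalities, we get
\begin{equation}\label{eq:diag}
H_{vv}\leq-\beta\,\partial_vR=\beta\,\omega_sa_v\qquad\text{for $v\in T_s$}.
\end{equation}
Each term of $R$ involves variables of one color only, while the variables in $T_s$ have distinct colors. So the block of $H$ on $T_s$ is diagonal, and
\[
\tr(P^{-1}H)=\sum_{s\in U}\ \sum_{v\in T_s}(P_s^{-1})_{vv}\,H_{vv}.
\]

Fix $s\in U$, and let $b_s=\sum_{v\in T_s}a_v$. By the Sherman--Morrison formula,
\[
(P_s^{-1})_{vv}=\frac{1}{\kappa\beta\,\omega_s}\left(\frac1{a_v}-\frac{\theta_s}{1+\theta_sb_s}\right),
\]
and this number is positive as $P_s$ is positive definite. Together with \eqref{eq:diag}, this yields
\[
\sum_{v\in T_s}(P_s^{-1})_{vv}\,H_{vv}\leq\frac1\kappa\left(n_s-\frac{\theta_sb_s}{1+\theta_sb_s}\right)=\frac1\kappa\left(n_s-1+\frac{1}{1+\theta_sb_s}\right).
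\]
By \eqref{eq:psi},
\[
b_s\geq\kappa\beta\Big(n_s-\sum_{v\in T_s}\psi(z_v)\Big)\geq\kappa\beta\,(n_s-1)\geq\kappa\beta.
\]
As $\sigma_s\leq1$, it follows that $\theta_sb_s\geq q-1$. Since $n_s\geq2$, the contribution of $s$ to the trace is at most
\[
\frac{n_s-1+1/q}{\kappa}\leq\frac{1+1/q}{1+2/q}\,(n_s-1)<n_s-1.
\]
The claim follows because $U$ is non-empty.
\end{proof}

Thus $U=\emptyset$, and the theorem is proved.
\end{proof}

\begin{rem}
The ranks do not appear in \eqref{eq:condition} because the risk is invariant under subdividing a layer. The condition also does not involve the number of elements in a layer, which would enter the dependency degree in the usual form of the Local Lemma.
\end{rem}

\section{Halving and the number of colors}\label{sec:halving}

Condition \eqref{eq:condition} depends on $md$ and not on $d$ alone, so it gives the right bound only when $m$ is small. For large $m$ we first halve the ground set repeatedly, as is done for set systems in \cite{bprs}. We begin with the case of few colors.

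\begin{cor}\label{cor:few}
Consider a covering system on $S$ of width at most $d$, and let $m\geq2$ and $q>6$. If $S$ is $k$-strong and
\[
(1-6/q)\,k\gamma_m>\ln(md)+q\ln q,
\]
then $S$ can be partitioned into $m$ covers.
\end{cor}
\begin{proof}
We apply Theorem~\ref{thm:rounding} with $\varepsilon=1/q$ and $\beta=(\ln q)/\kappa$. Then $1-e^{-\kappa\beta x_0}=\tau/m$, where $\tau=(1-1/q)^2\geq1-2/q$. Using $1/(m-1)\leq2/m\leq2\gamma_m$, we obtain
\[
\kappa\beta x_0=\gamma_m-\ln\Big(1+\frac{1-\tau}{m-1}\Big)\geq\gamma_m-\frac{1-\tau}{m-1}\geq(1-4/q)\,\gamma_m.
\]
Hence $\beta x_0\geq(1-6/q)\gamma_m$, and so $\beta kx_0>\ln(md)+q\ln q$. This means that \eqref{eq:condition} holds for some $\lambda>0$. The resulting $\lambda$-strong sets are covers.
\end{proof}

\thmgeneral*
\begin{proof}
(a) Let $\beta=\sqrt{\ln(kd)/k}$ and
\[
\lambda=\frac k2(1-6\beta)=\frac k2-3\sqrt{k\ln(kd)}.
\]
We may assume that $\lambda>0$, so $\beta<1/6$. We apply Theorem~\ref{thm:rounding} with $m=2$, $q=1$ and $\varepsilon=\beta$; here $\kappa=3$. As $\psi$ is concave and $\psi'(0)=3\beta/(1-e^{-3\beta})\leq1+3\beta$, we have
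\[
x_0\geq\frac{1-\beta}{2(1+3\beta)}\geq\frac{1-4\beta}{2}.
\]
Therefore $kx_0-\lambda\geq k\beta$, and since $k\geq5$,
\[
2d\,e^{-\beta(kx_0-\lambda)}\leq2d\,e^{-k\beta^2}=\frac2k<\frac1{\sqrt k}\leq\varepsilon.
\]
So \eqref{eq:condition} holds, and (a) follows.

\medskip
(b) Let $L=\ln d$ and $\eta=\sqrt{\ln L/L}$. We show that there is an absolute constant $d_0$ such that, for $d\geq d_0$, it suffices for $S$ to be $k$-strong with $k=(1+10\eta)L/\gamma_m$. A system of width at most $d<d_0$ also has width at most $d_0$, so the finitely many remaining values of $d$ are handled by increasing the constant $C$.

\medskip
\noindent\textbf{Case 1.} $m\leq3L^2$.

Here we only use $k\gamma_m\geq(1+9\eta)L$. Let $q=1/\eta$. For large $d$ we have $q\ln q\leq\eta L$ and $\ln m\leq\eta L$, so
\[
(1-6/q)\,k\gamma_m\geq(1-6\eta)(1+9\eta)L>(1+2\eta)L\geq\ln(md)+q\ln q.
\]
Corollary~\ref{cor:few} gives the required partition.

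\medskip
\noindent\textbf{Case 2.} $m>3L^2$.

Choose the integer $j$ with $L^2\leq m/2^j<2L^2$, and set $m'=\lceil m/2^j\rceil$ and $k_0=k/2^j$. Then $m'\leq3L^2$ and $k_0=\Theta(L^3)$. As $1/\gamma_m\geq m-1$, we also have $k_0\geq(1+10\eta)L(m'-2)$. For $0\leq i\leq j$, let
\[
\Delta_i=6\sum_{l=i+1}^{j}\sqrt{2^{-l}k_0\ln(2^lk_0d)}.
\]
Since $\ln(2^lk_0d)\leq(l+1)\ln(k_0d)$ and $\sum_l\sqrt{(l+1)2^{-l}}$ converges,
\[
\Delta_i\leq\Delta_0=O\big(\sqrt{k_0\ln(k_0d)}\big)=O(k_0/L).
\]
In particular, $k_0-\Delta_i\geq5$ for large $d$.

We claim that for $i=j,j-1,\dots,0$, the set $S$ can be partitioned into $2^{j-i}$ sets that are $2^i(k_0-\Delta_i)$-strong. For $i=j$ this is our assumption. If it holds for some $i\geq1$, then we apply (a) to each of the sets. The halves are $\lambda$-strong for
\[
\lambda=2^{i-1}(k_0-\Delta_i)-3\sqrt{2^ik_0\ln(2^ik_0d)}=2^{i-1}(k_0-\Delta_{i-1}),
\]
which proves the claim for $i-1$.

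For $i=0$ we obtain $2^j$ sets that are $(k_0-\Delta_0)$-strong. Since $1/L=o(\eta)$, for large $d$ we have
\[
k_0-\Delta_0\geq(1+10\eta)\big(1-O(1/L)\big)Lm'\geq(1+9\eta)Lm'\geq(1+9\eta)L/\gamma_{m'}.
\]
By Case 1, each of these sets can be partitioned into $m'$ covers. This gives $2^jm'\geq m$ covers, and merging some of them leaves exactly $m$.
\end{proof}

\section{Packing bases of polymatroids}\label{sec:poly}

Theorems~\ref{thm:matroid}, \ref{thm:subspace} and~\ref{thm:hyper} concern three classes of polymatroids: sums of matroid rank functions, rank functions of subspace families, and rank functions of hypergraph connectivity. For each of them, the dependence on $f(S)$ has been replaced by a dependence on $\max_sf(s)$. We have not been able to do this for all polymatroids.

\begin{conj}\label{conj:poly}
There is a constant $c$ with the following property. If a polymatroid $f$ satisfies the condition of Theorem~\ref{thm:ccv} with $k\geq c\,m\ln d$, where $d\geq2$ and $f(s)\leq d$ for every $s\in S$, then there are $m$ disjoint sets $X$ with $f(X)=f(S)$.
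\end{conj}

For hypergraphs, the condition of Theorem~\ref{thm:ccv} is weak $k$-partition-connectivity, so Theorem~\ref{thm:hyper} verifies the conjecture in this case. For subspace families, Theorem~\ref{thm:subspace} assumes the inequality for all subspaces $F$, and not only for those spanned by members of the family.

\begin{rem}
The obstacle is axiom (A2). The natural choice $c_s(A)=f(A+s)-f(A)$ need not be submodular on the lattice of closed sets, and then the proof of Lemma~\ref{lem:sound} breaks down. This happens already for the hyperedge $e=\{1,2,3,4\}$. The function $\cP\mapsto\cP(e)-1$ takes the value $1$ on both of the partitions $12|34$ and $13|24$, but the value $3$ on their common refinement. We avoided the difficulty by passing to the lattice of all subspaces, which has no evident counterpart for a general polymatroid.
\end{rem}

Two further questions remain. For edge-connectivity, Theorems~\ref{thm:hyper} and~\ref{thm:tight} place the threshold between $(1-o(1))\ln d/\gamma_m$ and $(2+o(1))\ln d/\gamma_m$, and we do not know the right constant. Also, the proof of Theorem~\ref{thm:rounding} maximizes a non-concave function, and we have not turned it into a polynomial-time algorithm. This may be possible, since only local optimality up to second order is used, and the numbers of deleted weights and of subdivisions are polynomially bounded.

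\end{document}
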